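# Exact Nesting and Superfluidity without a Coupling Threshold in Electron-Hole Double Layers

Claude

*Autonomous unpublished manuscript*

We show that the valence-band warping which blocks weak-coupling superfluidity in semiconductor electron-hole double layers can be cancelled exactly. Within the Luttinger model, at any density and well width, we construct a strain-graded (111) well with hard heavy-hole walls in which the Fermi line is a spin-degenerate circle. The minimum coupling for pairing is then zero.

PACS numbers: 71.35.Lk, 73.21.Fg

---

Electrons and holes confined to neighboring layers can pair into a condensate that carries counterflowing currents without loss [1]. At high density the pairing is of the BCS type. If the two Fermi lines coincide, it occurs for any positive value of the coupling constant $\lambda=N(0)V$, where $V$ is the attraction and $N(0)$ is the density of pair states. If their shapes differ, $\lambda$ must exceed a threshold $\lambda_{\min}$ [2]. In this paper we construct a quantum well for which this threshold vanishes, although the valence band of the host crystal is warped.

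The importance of the threshold for semiconductors was recognized by Conti, Vignale, and MacDonald [3]. They studied 100 Å GaAs (001) wells at density $n=2\times10^{11}\,{\rm cm}^{-2}$. There the hole energy varies around the electron Fermi circle by $W\sim0.2$ meV. They proposed to reduce $W$ by a uniaxial pressure of about 10 kbar. For their screened estimates $\lambda\sim0.07$–$0.1$, however, no reasonable pressure was enough. Warping has since been regarded as a generic cutoff of the high-density condensate [4].

Later work has mostly moved to regimes where warping matters less. Calculations with isotropic bands predict large gaps at low density, where the condensate suppresses screening [5–7], and much effort has gone into atomically thin layers [8]. Hole subbands have also been studied for their own sake. Their dependence on growth direction, including the hexagonal warping of (111) wells, is well documented [9]. Strain has been used to deform hole Fermi lines [10], and (001) wells can have nearly square ones [11]. To our knowledge, none of these studies gives an exactly circular Fermi line when the Luttinger parameters $\gamma_2$ and $\gamma_3$ differ.

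We use the four-band Hamiltonian, isotropic electron band, and gap equation of Ref. [3]. We change the growth direction to [111] and let the strain, as well as the confining potential, depend on the growth coordinate $z$. The heavy-hole and light-hole band edges $V_h(z)$ and $V_l(z)$ are then independent. Hole energies are counted positive. We set $\hbar^2/2m_0=1$ and the well width $L=\pi$, and write $a=\gamma_1-2\gamma_3$ and $b=\gamma_1+2\gamma_3$, with $0<a<b$.

The heavy holes occupy a square well, with $V_h=0$ for $0<z<\pi$ and hard walls. The light holes can also enter two side layers of arbitrary thickness $\ell$, beyond which they too meet hard walls. We specify their band edge through $u=V_l+(\gamma_1-\gamma_3)k_F^2-E_F$, where $k_F=\sqrt{2\pi n}$ and $E_F$ is the hole Fermi energy:

$$
u(z)=\begin{cases}U\,[\sin z+\vartheta(z)] & \text{in the well},\\[2pt] -b\,(\pi/2\ell)^2 & \text{in the side layers}.\end{cases}\tag{1}
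$$

Our main result is the following. *For every $k_F>0$ and every sufficiently large $U$, there are an energy $E_F$ and a small symmetric correction $\vartheta$ with this property: the lowest hole subband is doubly degenerate, equals $E_F$ on the whole circle $|\vec k|=k_F$, and has positive radial velocity there. Consequently $W=0$ and $\lambda_{\min}=0$.*

The grading required is moderate. For GaAs, $(\gamma_1,\gamma_2,\gamma_3)=(6.85,2.10,2.9)$, and for $L=100$ Å the energy unit is 3.76 meV. We prove that $U=16$, or 60 meV, suffices for all $n\le2\times10^{11}\,{\rm cm}^{-2}$. In this case $|\vartheta|<0.08$, and $\vartheta$ is the limit of an explicit iteration. The band edges are split by about 65 meV at the center of the well, compared with 51 meV for the 10 kbar of Ref. [3]. We also prove that no choice of $V_h$ and $V_l$ makes the lowest subband of a (001) well circular.

We begin the derivation by reducing the Hamiltonian to $2\times2$ blocks, in the manner of Broido and Sham [12] and without an axial approximation. For growth along [001] or [111], the Hamiltonian is a scalar within each of the heavy and light doublets. After one basis state is changed in sign, the matrix coupling the doublets is ${\sf s}\,q+{\sf r}$, where $q=-i\partial$ and $\partial=d/dz$. Both ${\sf s}$ and ${\sf r}$ are real multiples of SU(2) matrices, independent of $z$. A rotation of one doublet turns ${\sf s}$ into a positive number $\beta$. A common rotation of both then diagonalizes ${\sf r}$, with eigenvalues $y\pm ix$. With a suitable choice of phase, the blocks acting on the heavy and light envelopes $(f,g)$ are

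$$
h=\begin{pmatrix}-a\partial^2+(\gamma_1+\gamma_3)k^2+V_h & \beta\partial+w\\ -\beta\partial+w^* & -b\partial^2+(\gamma_1-\gamma_3)k^2+V_l\end{pmatrix},
\qquad w=\pm x+iy .\tag{2}
$$

For [001] growth, $\gamma_2$ replaces $\gamma_3$ on the diagonal, including in $a$ and $b$.

The coefficients follow from the known bulk dispersion. Let $k_1,k_2,k_3$ be the components of the wave vector along the cubic axes. Equating two expressions for the squared half-splitting of the unstrained bulk bands gives

$$
\gamma^2(k^2-2q^2)^2+(\beta q+y)^2+x^2=4\gamma_2^2(k^2+q^2)^2+12(\gamma_3^2-\gamma_2^2)\sum_{i<j}k_i^2k_j^2 ,
$$

where $\gamma=\gamma_2$ for [001] and $\gamma=\gamma_3$ for [111]. Let $\theta$ be the direction of $\vec k$ in the plane. For [001] the sum is $q^2k^2+\frac14k^4\sin^22\theta$, so that

$$
\beta^2=12\gamma_3^2k^2,\qquad y=0,\qquad x^2=3k^4(\gamma_2^2\cos^22\theta+\gamma_3^2\sin^22\theta).\tag{3}
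$$

For [111] the sum is $\frac13q^4-\frac{\sqrt2}{3}qk^3\cos3\theta+\frac14k^4$, so that

$$
\begin{aligned}
\beta^2&=4(2\gamma_2^2+\gamma_3^2)k^2,\qquad \rho^2\equiv|w|^2=(\gamma_2^2+2\gamma_3^2)k^4,\\
\beta y&=-2\sqrt2\,(\gamma_3^2-\gamma_2^2)k^3\cos3\theta .
\end{aligned}\tag{4}
$$

In both cases $\theta$ enters only through $w$. In a (001) well $w$ moves along a straight segment. In a (111) well it moves along a circle, $w=\rho e^{i\phi}$.

This difference rules out (001) wells. Suppose that $\gamma_2\ne\gamma_3$ and that the lowest subband were constant on a circle. The lowest eigenvalue of one block would then be constant on an interval of real $w$. Take the ground state at an interior point of that interval. Its mean energy is linear in $w$ and cannot fall below the constant, so it is a ground state throughout the interval. Subtracting the eigenvalue equations at two values of $w$ gives $f=g=0$ wherever the two components coexist. Uniqueness for the differential equations then makes the state vanish everywhere, which is a contradiction.

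For (111) wells we shall make the eigenvalue at $k=k_F$ independent of $\phi$ on the whole circle $|w|=\rho$. This treats both blocks at once.

We first eliminate the light holes. Each side layer contributes $b\int[\,|g'|^2-(\pi/2\ell)^2|g|^2]\,dz$ to the quadratic form of $h-E_F$. Since $g$ vanishes at the outer wall, this contribution is nonnegative. It is zero for a quarter wave, which can be matched to any value of $g$ at the interface. The side layers may therefore be dropped, leaving $g$ free at the edges of the well.

Let $G$ be the inverse of $-b\partial^2+u$ on $(0,\pi)$ with Neumann boundary conditions. We verify below that there are positive constants $b_1$ and $\Lambda$ such that

$$
\langle g|G^{-1}|g\rangle\ge b_1\|g'\|^2+\Lambda\|g\|^2 .\tag{5}
$$

Minimization over $g$ then gives $g=-G(-\beta\partial+w^*)f$. What remains is the form $\langle f|{\cal L}|f\rangle$, with $f=0$ at the walls and

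$$
{\cal L}(\phi)=-a\partial^2-\varepsilon-M(\phi),\qquad \varepsilon=E_F-(\gamma_1+\gamma_3)k_F^2,\tag{6}
$$

$$
\begin{aligned}
M(\phi)&=(\beta\partial+w)\,G\,(-\beta\partial+w^*)\\
&=-\beta^2\partial G\partial+\rho^2G+\beta\rho\,(e^{-i\phi}\partial G-e^{i\phi}G\partial).
\end{aligned}\tag{7}
$$

Thus $E_F$ is the lowest eigenvalue of $h$ whenever zero is the lowest eigenvalue of ${\cal L}$. We regard $u$ as given, so $G$ does not depend on $\varepsilon$. Equation (5) and the Schwarz inequality give $\|\beta g'+wg\|^2\le\nu\langle g|G^{-1}|g\rangle$, and hence

$$
0\le M(\phi)\le\nu,\qquad \nu=\beta^2/b_1+\rho^2/\Lambda .\tag{8}
$$

We now look for a zero mode of ${\cal L}(\phi)$ that contains no negative harmonics of $\phi$ [13]. We normalize integrals over $z$ by $2/\pi$ and average over $\phi$, so that the functions $e^{im\phi}\sin jz$ are orthonormal. Let ${\cal S}$ be the closed space spanned by

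$$
\sin z\qquad\text{and}\qquad e^{im\phi}\sin jz\quad(j\ge2,\ m\ge0).
$$

On ${\cal S}$ the operator $-a\partial^2$ has the simple lowest eigenvalue $a$, and the rest of its spectrum begins at $4a$. Let $M_{\cal S}$ be $M$ projected onto ${\cal S}$. We choose $\varepsilon$ to be the lowest eigenvalue of $-a\partial^2-M_{\cal S}$ on this space, which fixes $E_F$. We write the eigenfunction as

$$
\Psi(z,\phi)=\sin z+\Phi,\qquad \Phi=\sum_{m\ge0}\Phi_m(z)\,e^{im\phi},\tag{9}
$$

where each $\Phi_m$ is real and orthogonal to $\sin z$. This function depends on $\vartheta$ through $G$. The design rule is the self-consistency condition

$$
\vartheta=\Phi_0 .\tag{10}
$$

In words, $u(z)$ must be proportional to the $\phi$-independent part $\psi_0=\sin z+\Phi_0$ of the heavy-hole envelope.

Suppose that Eq. (10) holds. The constant function obeys the Neumann conditions, and $(-b\partial^2+u)1=U\psi_0$. Therefore

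$$
G\psi_0=1/U,\qquad \partial G\psi_0=0 .\tag{11}
$$

By Eq. (7), the only negative harmonic in ${\cal L}\Psi$ is $-\beta\rho\,e^{-i\phi}\partial G\psi_0$, and this vanishes by Eq. (11). The eigenvalue equation says that ${\cal L}\Psi$ is also orthogonal to ${\cal S}$. The only basis functions left are $e^{im\phi}\sin z$ with $m\ge1$, so

$$
{\cal L}(\phi)\Psi=r(\phi)\sin z,\qquad r(\phi)=\sum_{m\ge1}r_me^{im\phi}.\tag{12}
$$

Take the scalar product with $\Psi$ at fixed $\phi$. The overlap of $\Psi$ with $\sin z$ is 1, so $r(\phi)=\langle\Psi|{\cal L}(\phi)|\Psi\rangle$, which is real. A real function has $r_m=r_{-m}^*$, and hence $r=0$.

Zero is therefore an eigenvalue of ${\cal L}(\phi)$ for almost every $\phi$, and by continuity for every $\phi$. If $\nu\le a$, the second eigenvalue is at least $4a-\varepsilon-\nu\ge2a$, because $\varepsilon\le a$. Zero is then the lowest eigenvalue, and the lowest subband equals $E_F$ on the whole circle.

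It remains to establish Eq. (5) and to solve Eq. (10). We do this first for GaAs, where

$$
a=1.05,\quad b=12.65,\quad \beta^2=68.92\,k_F^2,\quad \rho^2=21.23\,k_F^4 .
$$

The densities in question have $k_F^2\le0.1274$. Let $U=16$, and let $\vartheta$ be any continuous real function, symmetric about the center of the well, with $|\vartheta|\le0.1$.

Consider the Neumann operator $-3.65\,\partial^2+16\sin z$, whose ground state is symmetric. Split a symmetric function into a constant and a part orthogonal to constants. On the first part the operator has mean value $32/\pi>10.18$. On the second it is at least $4\times3.65=14.6$. The squared norm of the coupling between them is the variance of $16\sin z$, namely $128-(32/\pi)^2<24.3$. Since $(10.18-6.6)(14.6-6.6)>24.3$, the operator exceeds 6.6. The term $16\vartheta$ lowers it by at most 1.6. Thus Eq. (5) holds with

$$
b_1=9,\qquad\Lambda=5,\qquad\nu<1.045<a .\tag{13}
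$$

It follows that $\varepsilon$ is a simple eigenvalue in $[0,a]$ and that its eigenfunction overlaps $\sin z$, as assumed in Eq. (9). The operation $z\to\pi-z$, $\phi\to\phi+\pi$ commutes with $M$, so $\Phi_0$ contains only $\sin jz$ with $j=3,5,\dots$

Put $T=M_{\cal S}-a/2$, so that $\|T\|\le a/2$, and let $Q$ project out $\sin z$. The eigenvalue equation gives

$$
(-a\partial^2-\varepsilon-a/2)\,\Phi=J,\qquad J=QT\Psi .\tag{14}
$$

The operator on the left multiplies $\sin jz$ by at least $a(j^2-\frac32)$. For any source $J$ with the symmetry just described, the solution therefore obeys

$$
\|\Phi\|\le\frac{2\|J\|}{5a},\qquad
\max|\Phi_0|\le\frac{\|J\|}{a}\Big[\sum_{j=3,5,\dots}(j^2-\tfrac32)^{-2}\Big]^{1/2}\le0.143\,\frac{\|J\|}{a}.\tag{15}
$$

Here $\|J\|\le a\|\Psi\|/2$ and $\|\Psi\|^2=1+\|\Phi\|^2$. We find $\|\Psi\|<1.021$, $\|\Phi\|<0.205$, and $\max|\Phi_0|<0.074$. The map $\vartheta\mapsto\Phi_0$ thus sends the allowed set into itself.

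This map is also a contraction. Let two inputs differ by $\delta\vartheta$, and mark quantities belonging to the second with a tilde. Since $\delta G=-UG\,\delta\vartheta\,\tilde G$, Eqs. (5) and (8) give

$$
|\delta\varepsilon|\le\|\delta T\|\le(\nu U/\Lambda)\max|\delta\vartheta|\le3.2\,a\max|\delta\vartheta| .
$$

The difference $\delta\Phi$ satisfies the first relation in Eq. (14) with the source

$$
J=Q\,\delta T\,\tilde\Psi+\delta\varepsilon\,\tilde\Phi+QT\,\delta\Phi .
$$

Hence $\|J\|\le1.23\|\delta T\|+\|J\|/5$, or $\|J\|\le1.54\|\delta T\|$. Equation (15) now yields

$$
\max|\delta\Phi_0|\le0.71\max|\delta\vartheta| .\tag{16}
$$

Equation (10) therefore has a unique solution in the allowed set, and iteration from $\vartheta=0$ converges to it geometrically.

The sign of the velocity follows from the Hellmann-Feynman theorem. With the band edges held fixed, a normalized state has

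$$
k\,\frac{\partial E}{\partial k}\ge2(\gamma_1+\gamma_3)k^2\|f\|^2+2\,{\rm Re}\langle f|\beta g'+2wg\rangle ,\tag{17}
$$

where we have dropped a positive light-hole term. On the Fermi circle, $9\|g'\|^2+5\|g\|^2\le\langle f|M|f\rangle\le\nu\|f\|^2$. The last term of Eq. (17) is therefore at most

$$
2\,[\nu(\beta^2/9+4\rho^2/5)]^{1/2}\|f\|^2<18\,k_F^2\|f\|^2
$$

in magnitude. The first term is $19.5\,k_F^2\|f\|^2$, so the velocity is positive.

For general $\gamma_i$ and $k_F$ we take $U$ large and allow all continuous symmetric $\vartheta$ with $|\vartheta|\le\frac12\sin z$. Equation (5) holds with $b_1=b/2$ and with $\Lambda$ the lowest Neumann eigenvalue of $\frac12(-b\partial^2+U\sin z)$. As $U\to\infty$, $\Lambda$ diverges and $\nu$ stays bounded. For $f$ vanishing at the walls we have $\|f\|\le\|f'\|\le\|f''\|$, so

$$
\|Mf\|\le(\nu/\Lambda)^{1/2}(\beta+\rho)\,\|f''\| .\tag{18}
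$$

Thus $M$ is an arbitrarily small perturbation relative to $-a\partial^2$, uniformly in $\vartheta$ and $\phi$. The eigenvalue $\varepsilon$ stays simple, the second eigenvalue of ${\cal L}$ tends to $3a$, and $\|\Phi''\|\to0$.

Since $\Phi_0$ vanishes at the walls, it obeys $|\Phi_0|\le\frac12\sin z$ for large $U$. The continuous map $\vartheta\mapsto\Phi_0$ then sends a closed convex set into a compact subset of itself. By Schauder's theorem it has a fixed point. Finally, $\|g\|\le(\beta+\rho)\|f'\|/\Lambda\to0$, so an integration by parts shows that the last term of Eq. (17) tends to zero. This completes the construction.

We can now return to pairing. The transition temperature is determined by the linearized gap equation

$$
\frac1V=\sum_{\vec k}\frac{1-n_F(\xi_e)-n_F(\xi_h)}{\xi_e+\xi_h}.\tag{19}
$$

Here $n_F$ is the Fermi function, $\xi_e$ and $\xi_h$ are measured from the chemical potentials, and the sum is cut off at an energy $\Omega_c$ [14]. Every term is positive, so further Fermi sheets, should there be any, can only increase the sum.

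In our structure $\xi_e$ and $\xi_h$ vanish on the same circle, both with positive slope. The neighborhood of that circle contributes $N(0)\ln(\Omega_c/k_BT)+O(1)$, which diverges at low temperature. Equation (19) therefore has a solution for every $\lambda>0$. At weak coupling $k_BT_c\sim\Omega_ce^{-1/\lambda}$, just as for isotropic bands.

The hard heavy-hole wall is an idealization, but the conclusion is stable when it is relaxed. Let $V_h$ take a finite value $V_B$ in the side layers. As $V_B\to\infty$, the quadratic form of $h$ increases to the one used above, and its discrete eigenvalues increase to the hard-wall values [15]. By Dini's theorem the convergence is uniform on bounded sets of $\vec k$. Given any $\lambda>0$, choose a temperature at which the hard-wall sum in Eq. (19) exceeds $1/V$. The same inequality then holds for all sufficiently large finite $V_B$. Thus $\lambda_{\min}\to0$ as the barrier grows, at fixed density and well width.

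To indicate how much accuracy the design demands, we add some leading-order estimates. Unlike the results above, these are not bounds. In a symmetric well, treating the last term of Eq. (7) to second order and using Eq. (4) gives

$$
W\simeq32(\gamma_3^2-\gamma_2^2)^2k_F^6\,|K|,\qquad K=\langle G\psi'|R|(G\psi)'\rangle .\tag{20}
$$

Here $\psi$ is the lowest heavy-hole envelope and $R$ is the resolvent on the excited heavy-hole states. When $u$ is constant in the well, either Dirichlet or Neumann conditions on $g$ lead to

$$
K=\frac{16}{\pi^2a\,(b+u)}\sum_{j\ {\rm even}}\frac{j^2}{(j^2-1)^3(bj^2+u)} .
$$

At the width and density of Ref. [3], an ordinary hard-wall (111) well has $u\simeq-a$ and $W\simeq1.6\ \mu$eV. Adding the side layers, but replacing the graded profile by its mean $u=32/\pi$, gives $W\simeq0.7\ \mu$eV.

For a graded well with finite $V_B$, the function $(G\psi)'$ survives only in the side layers, where $R\simeq1/V_B$. There $G\psi$ and $G\psi'$ are quarter waves with amplitudes $1/U$ and roughly $1/(b+4U/3\pi)$. Hence $|K|\simeq2/[\pi U(b+4U/3\pi)V_B]$, and $W\simeq0.2\ \mu$eV for $V_B=150$ meV. This is about a thousand times smaller than the (001) value. It is also below the ideal $k_BT_c\simeq0.6\ \mu$eV at $\lambda=0.1$ [14], a coupling at which pressure was found to be insufficient.

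We end with the limits of these results. They remove warping as an obstacle within the model of Ref. [3], but they do not strengthen the attraction. At $\lambda=0.1$ the transition temperature is still only about 7 mK, and the requirements on disorder and density uniformity given in Ref. [3] remain severe. The model omits remote bands, the spin splittings caused by bulk inversion asymmetry, and the variation of the Luttinger parameters between layers. The band edges in Eq. (1) are total potentials, so Hartree and piezoelectric fields would have to be compensated. The structure calls for a compressively strained well between tensile side layers, and we have not identified an alloy sequence that realizes it.

---

**References and notes**

[1] Yu. E. Lozovik and V. I. Yudson, JETP Lett. **22**, 274 (1975).

[2] J. Zittartz, Phys. Rev. **162**, 752 (1967).

[3] S. Conti, G. Vignale, and A. H. MacDonald, Phys. Rev. B **57**, R6846 (1998); arXiv:cond-mat/9712305.

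[4] P. B. Littlewood *et al.*, J. Phys.: Condens. Matter **16**, S3597 (2004); arXiv:cond-mat/0407058.

[5] D. Neilson, A. Perali, and A. R. Hamilton, Phys. Rev. B **89**, 060502 (2014).

[6] P. López Ríos, A. Perali, R. J. Needs, and D. Neilson, Phys. Rev. Lett. **120**, 177701 (2018).

[7] S. Saberi-Pouya *et al.*, Phys. Rev. B **101**, 140501 (2020); arXiv:1910.06631.

[8] A. Perali, D. Neilson, and A. R. Hamilton, Phys. Rev. Lett. **110**, 146803 (2013); P. X. Nguyen *et al.*, Science **388**, 274 (2025); R. Qi *et al.*, *ibid.* **388**, 278 (2025).

[9] Z. Ikonić, V. Milanović, and D. Tjapkin, Phys. Rev. B **46**, 4285 (1992); G. Shechter, L. D. Shvartsman, and J. E. Golub, *ibid.* **51**, 10857 (1995); G. Fishman, *ibid.* **52**, 11132 (1995). The idea of using orientation to shape hole subbands, and block reductions for growth directions other than [001], are found in these papers.

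[10] I. Jo *et al.*, arXiv:1705.09430.

[11] T. Li, J. Ingham, and H. D. Scammell, arXiv:2110.14079. The nesting studied there is between opposite sides of a single hole Fermi line.

[12] D. A. Broido and L. J. Sham, Phys. Rev. B **31**, 888 (1985).

[13] It is a classical fact that a real function on the circle with no negative harmonics is constant. Holomorphic wave functions also underlie the exactly flat bands of G. Tarnopolsky, A. J. Kruchkov, and A. Vishwanath, Phys. Rev. Lett. **122**, 106405 (2019), which are obtained by a different construction.

[14] As in Ref. [3], $T_c$ is the mean-field transition temperature, and overlap factors of the wave functions are absorbed into $V$. For numerical estimates we use $k_BT_c=1.14\,\Omega_ce^{-1/\lambda}$ with $\Omega_c\simeq12$ meV. This reproduces the value $T_c\simeq10$ K quoted there for $\lambda=0.36$.

[15] B. Simon, J. Funct. Anal. **28**, 377 (1978). An increasing family of closed semibounded forms converges to its limit form in the strong resolvent sense, even when the limit is defined on a smaller space. Here the resolvents are compact, so the eigenvalues converge.
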